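\documentclass[aps,prx,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Area laws and a measurement-induced transition in classical reversible dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monitored quantum circuits can pass from volume-law to area-law entanglement as the measurement rate increases. Numerics on a reversible cellular automaton, probed by an apparatus that may flip the bits it reads, have indicated that classical correlations do the same. Here, we prove that this requires the flip probability to be exactly $1/2$. For any other flip probability in $(0,1)$, the mutual information and the classical entanglement entropy obey an area law at every positive measurement rate. This holds for every local reversible dynamics, in any dimension and at all times, so the reported transition is a finite-size crossover. The reason is that the record determines the past trajectory locally and with exponentially small error, which also makes one-dimensional systems efficiently simulable. At flip probability $1/2$ a true transition does occur. For random two-bit gates, we prove an area law at rates above $1/4$ and a volume law at small rates, which lasts for exponentially long times and whose Page curve we determine in the limit of weak monitoring.
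\end{abstract}

\maketitle

\section{Introduction}

The way in which information spreads among the parts of a many-body system is a central theme of nonequilibrium physics. In chaotic quantum systems, the entanglement entropy (EE) grows until it becomes extensive. Local measurements oppose this growth, and the competition leads to a measurement-induced phase transition (MIPT) between volume-law and area-law scaling~\cite{skinner,li}.

Pizzi, Malz, Nunnenkamp, and Knolle~\cite{pizzi} proposed that the same phenomenology arises classically, once the full probability distribution is tracked. They considered the mutual information (MI) and a `classical EE' (cEE) in the reversible automaton Rule 30R. Each bit is read with probability $p$ and, if read, flipped with probability $1-q$. From small systems at $q=0.75$, they inferred a volume-law phase for $p\lesssim0.6$. Later work has addressed the MI of elementary automata~\cite{pizziyao}, as well as annealed R\'enyi entropies in random permutation circuits~\cite{bertini,szasz}, in all cases without measurements. Directed-percolation transitions have been found in damage spreading~\cite{willsher}, in classical circuits with erasures~\cite{lyons}, and in quantum automata whose entanglement is carried by phases~\cite{iaconis}. These concern other observables or protocols. To our knowledge, the classical MIPT of Ref.~\cite{pizzi} has been neither proved nor ruled out.

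Does the classical volume-law phase survive in the thermodynamic limit? A count of bits suggests that it is fragile. A measurement can extract one bit of information, whereas the subsequent flip injects less than one bit of entropy unless $q=1/2$. The observer might therefore catch up with the noise, however rare the measurements. A related imbalance was linked to area laws in CNOT circuits in Ref.~\cite{kelly}. The count alone proves nothing, as the dynamics could hide information from the observer.

Here, we show that no local reversible dynamics can do so. We (i) prove an area law for all $p>0$ and $q\neq1/2$, which excludes the transition reported in Ref.~\cite{pizzi}, and (ii) prove that a classical MIPT does exist at $q=1/2$. Both results concern the Shannon MI and the cEE themselves, with no annealed approximation. They are summarized in Table~\ref{tab}.

\begin{table*}[t]
\centering
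\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Apparatus} & \textbf{Dynamics} & \textbf{Rate and time} & \textbf{MI and cEE} & Reference\\
\midrule
$q\neq1/2$ & any local reversible & any $p>0$, any $T$ & area law & Theorem~\ref{thm:area}\\
$q=1/2$ & random two-bit gates & small $p$, $CN\le T\le2^{cN}$ & volume law & Theorem~\ref{thm:mipt}(a)\\
any $q$ & random two-bit gates & $p>1/4$, any $T$ & area law & Theorem~\ref{thm:mipt}(b)\\
\bottomrule
\end{tabular}
\caption{\textbf{Phases of monitored classical dynamics.} A system of $N$ initially independent bits evolves for $T$ steps. The volume law requires initial bits that are neither deterministic nor unbiased.}
\label{tab}
\end{table*}

The paper is organized as follows. Section~\ref{sec:def} defines the protocol. Section~\ref{sec:wall} bounds the MI and cEE by the observer's uncertainty about the past of the cut. In Section~\ref{sec:area} we control this uncertainty and obtain the area law, and in Section~\ref{sec:mipt} we establish the transition at $q=1/2$. Section~\ref{sec:practice} deals with computational cost, and Section~\ref{sec:disc} concludes.

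\section{Notation and definitions}
\label{sec:def}

Consider $N$ bits on the vertices of a graph $\Lambda$, and let $\cN_n(j)$ be the ball of radius $n$ around $j$. We assume
\begin{equation}
|\cN_n(j)|\le v_n\equiv\kappa(n+1)^d
\end{equation}
for fixed integers $\kappa\ge2$ and $d\ge1$. A \emph{local reversible dynamics} is a sequence of bijections $F_t$ of $\{0,1\}^\Lambda$ such that the $j$th bits of $F_t(x)$ and of $F_t^{-1}(x)$ depend only on the bits of $x$ in $\cN_1(j)$. Every finite-range reversible automaton or circuit on a $d$-dimensional lattice has this form, once bits within its range are joined by edges. No translation invariance is assumed.

The initial configuration $\sigma(0)$ has independent bits. Step $t=1,\dots,T$ follows the protocol of Ref.~\cite{pizzi}. First, the state becomes $\sigma^-(t)=F_t[\sigma(t-1)]$. Then each bit is measured independently with probability $p$. We set $m_j(t)=\sigma_j^-(t)$ if bit $j$ is measured and $m_j(t)=*$ otherwise. Finally, each measured bit is flipped independently with probability $1-q$, where $0<q<1$, which gives $\sigma(t)$. The observer knows the maps $F_t$ and the record $M=\{m_j(t)\}$, but not the flips.

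Let $P_M(a,b)$ be the distribution of $\sigma(T)$ given $M$, for a bipartition $(A,B)$ of $\Lambda$. The MI $I$ is that of $P_M$. The cEE is
\begin{equation}
S_e=-\sum_n\lambda_n\log_2\lambda_n,
\end{equation}
where the $\lambda_n$ are the squared singular values of the matrix $\sqrt{P_M(a,b)}$, in decreasing order. It is the EE of the wavefunction $\psi=\sqrt{P_M}$. An overbar denotes the average over records, and over the gates if these are random. The boundary $\partial$ is the set of bits with a neighbour on the other side of the bipartition.

The Shannon entropy $H$ is measured in bits, and $h(\cdot)$ is the binary entropy. The \emph{deficit} of a random string $X$ of $n$ bits is $\Delta(X)=n-H(X)$, its relative entropy with respect to the uniform distribution. It is convex in the distribution of $X$. It cannot increase under a map that sends uniform strings to uniform strings, such as discarding bits~\cite{cover}.

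\section{A lesson from reversibility: correlations and the past of the cut}
\label{sec:wall}

Despite the random flips, the monitored evolution can be undone. Overwriting the measured bits of $\sigma(t)$ with their recorded values returns $\sigma^-(t)$, and applying $F_t^{-1}$ returns $\sigma(t-1)$. Thus
\begin{equation}
\sigma_j(t-1)\ \text{is a function of}\ \sigma(t),m(t)\ \text{on}\ \cN_1(j).
\label{eq:back}
\end{equation}
In particular, $\sigma(T)$ and $M$ determine the whole trajectory. This leads to a bound on both information measures.

\begin{lemma}\label{lem:wall}
For all $p$ and $q$,
\begin{equation}
\overline I\le\overline{S_e}\le\sum_{j\in\partial}\sum_{t=0}^TH(\sigma_j(t)\,|\,M).
\end{equation}
\end{lemma}

\begin{proof}
Measuring $A$ in the state $\psi$ prepares an ensemble of pure states of $B$, whose average has entropy $S_e$. By Holevo's bound~\cite{nielsen}, no measurement of $B$ yields more than $S_e$ bits about the outcome. Hence $I\le S_e$.

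The joint probability of a trajectory and a record is a product of local factors,
\begin{equation}
\prod_j\Pr[\sigma_j(0)]\prod_{j,t}\Pr[\sigma_j(t),m_j(t)\,|\,\sigma_j^-(t)].
\label{eq:factors}
\end{equation}
Those with $j\in A$ involve only the trajectory on $A\cup\partial$, and those with $j\in B$ only that on $B\cup\partial$. Let $\omega$ be the trajectory on $\partial$. Given $M$ and $\omega$, the two sides are then independent, so that
\begin{equation}
P_M(a,b)=\sum_\omega\pi_\omega\,P_\omega^A(a)P_\omega^B(b),
\end{equation}
with $\pi_\omega=\Pr(\omega|M)$. Since $\omega$ is a function of $(a,b,M)$, the terms have disjoint supports. It follows that
\begin{equation}
\psi=\sum_\omega\sqrt{\pi_\omega}\,\sqrt{P^A_\omega}\otimes\sqrt{P^B_\omega}
\end{equation}
is an expansion in orthonormal product states.

Order the $\pi_\omega$ decreasingly and keep the first $k$ terms. This approximates $\psi$ by a matrix of rank at most $k$, with squared error $\sum_{n>k}\pi_n$. By the Eckart--Young theorem, the least such error is $\sum_{n>k}\lambda_n$. Thus $\lambda$ majorizes $\pi$, and $S_e\le H(\pi)$. Averaging over $M$ and using subadditivity completes the proof.
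\end{proof}

An area law therefore follows if the observer can reconstruct all but the recent past of each bit.

\section{Area law in monitored cellular automata}
\label{sec:area}

In this Section we take $p>0$ and $q\neq1/2$, and define the positive rates
\begin{gather}
\gamma=p\big[1-2\sqrt{q(1-q)}\big],\qquad\nu=2p\min(q,1-q),\nonumber\\
g=\min(\gamma,\nu/2).
\end{gather}
For fixed $q$, the rate $g$ is proportional to $p$. Our main result is the following.

\begin{theorem}[Area law]\label{thm:area}
There is a constant $C_0$, depending only on $\kappa$ and $d$, such that for every local reversible dynamics, product initial distribution, bipartition, and time $T$,
\begin{equation}
\overline I\le\overline{S_e}\le C_0\,\frac{\ln^2(2/g)}{g}\,|\partial|.
\label{eq:area}
\end{equation}
\end{theorem}

It rests on a statement about what the observer can learn.

\begin{theorem}[Local reconstruction]\label{thm:dec}
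Let $n\ge1$ and $t+2n\le T$. There is a function of the record on $\cN_{2n}(j)$ at times $t+1,\dots,t+2n$ that equals $\sigma_j(t)$ except with probability at most
\begin{equation}
\delta_n=2\exp\big[4\ln^2(2v_{4n})-gn\big],
\end{equation}
whatever the distribution of $\sigma(t)$.
\end{theorem}

We first treat a uniformly distributed state, and then show that the noise reduces the general case to this one.

\subsection{Reconstruction from a uniform state}

\begin{lemma}\label{lem:uniform}
Suppose that $\sigma(\tau)$ is uniform. Let $R_k$ be the set of bits within distance $k$ of a set $R_0$, and let $W\ge\max(2,|R_n|)$ be an integer. Given the record on $R_k$ at time $\tau+k$, for $k=1,\dots,n$, the most likely value of $\sigma_{R_0}(\tau)$ is wrong with probability at most $\exp[4\ln^2(2W)-\gamma n]$.
\end{lemma}

\begin{proof}
The idea is to read the process backwards in time. For fixed measurement locations and flips, $\sigma(\tau+k)$ is a bijective image of $\sigma(\tau)$. It is thus uniform and independent of all locations and flips. Consequently, the locations and flips of step $\tau+k$ are independent of the pair formed by $\sigma(\tau+k)$ and the later record. Given this pair, $m(\tau+k)$ is obtained by sending each bit $x$ of $\sigma(\tau+k)$ independently through the channel
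\begin{gather}
\Gamma(*|x)=1-p,\qquad\Gamma(x|x)=pq,\nonumber\\
\Gamma(1-x|x)=p(1-q).
\end{gather}
For strings $x,x'$ at Hamming distance $\ell$, the product channel satisfies
\begin{equation}
\sum_m\sqrt{\Gamma(m|x)\Gamma(m|x')}=(1-\gamma)^\ell.
\label{eq:bhat}
\end{equation}

Let $u_k(x,Y)$ be the probability that $\sigma_{R_k}(\tau+k)=x$ and that the records on $R_{k+1},\dots,R_n$, at their respective times, equal $Y$. By Eq.~\eqref{eq:back}, the state on $R_{k-1}$ one step earlier is a function $\phi_m(x)$ of $x$ and of the record $m$ on $R_k$. Therefore
\begin{equation}
u_{k-1}(\tilde x,(m,Y))=\sum_{x:\,\phi_m(x)=\tilde x}u_k(x,Y)\,\Gamma(m|x).
\label{eq:u}
\end{equation}
We follow the Bhattacharyya sum, a standard tool of coding theory~\cite{viterbi},
\begin{equation}
Z_k=\sum_Y\sum_{x\neq x'}\sqrt{u_k(x,Y)\,u_k(x',Y)}.
\end{equation}
If $x'$ is the most likely value, then $u_0(x,Y)\le\sqrt{u_0(x,Y)u_0(x',Y)}$ for all $x$. The error probability is thus at most $Z_0$.

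Let $Z_{k,\ell}$ be the contribution to $Z_k$ of pairs at distance $\ell$. We insert Eq.~\eqref{eq:u} in $Z_{k-1}$ and use the subadditivity of the square root. Since distinct images under $\phi_m$ have distinct preimages, Eq.~\eqref{eq:bhat} gives
\begin{equation}
Z_{k-1}\le\sum_{\ell\ge1}(1-\gamma)^\ell Z_{k,\ell}\le(1-\gamma)Z_k.
\label{eq:contract}
\end{equation}
The key point is that close pairs carry little weight, whatever the dynamics. From $\sqrt{uu'}\le(u+u')/2$ and the normalization of $u_k$, we have $Z_{k,\ell}\le\binom W\ell$. Hence $Z_n\le2^W$, and $\sum_{\ell\le L}Z_{k,\ell}\le W^L$ for every integer $L\ge1$. Splitting the sum in Eq.~\eqref{eq:contract} at $\ell=L$ yields
\begin{equation}
Z_{k-1}-W^L\le(1-\gamma)^L\,(Z_k-W^L).
\label{eq:fast}
\end{equation}

Set $n_0=\lceil\ln(2W)/\gamma\rceil$, so that $(1-\gamma)^{n_0}\le1/(2W)$. By Eq.~\eqref{eq:fast}, a bound $Z\le2W^{2L}$ improves after $n_0$ backward steps to
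\begin{equation}
Z\le W^L+(2W)^{-L}\,2W^{2L}\le2W^L.
\end{equation}
Initially $Z_n\le W^{2^J}$, with $J=\lceil\log_2W\rceil$. After $Jn_0$ steps we thus have $Z\le2W$, and after $n_0$ more steps Eq.~\eqref{eq:contract} gives $Z\le1$. From then on $Z$ shrinks by $1-\gamma$ per step. The error probability is therefore at most $e^{-\gamma[n-(J+1)n_0]}$, a bound that is trivial if $n<(J+1)n_0$. Finally, for $W\ge2$,
\begin{equation*}
\gamma(J+1)n_0\le(\log_2W+2)[\ln(2W)+1]\le4\ln^2(2W).\qedhere
\end{equation*}
\end{proof}

\subsection{Reconstruction from an arbitrary state}

If the record is ignored, the protocol is a reversible dynamics with noise. Such systems quickly become locally uniform, as shown by Aharonov \emph{et al.}~\cite{aharonov} and by Taati~\cite{taati}. We include their entropy argument in the form that we need.

\begin{lemma}\label{lem:mix}
For any distribution of $\sigma(t)$, the string $\sigma_{R_0}(t+n)$ has deficit at most $(1-\nu)^n|R_n|$.
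\end{lemma}

\begin{proof}
The string $\sigma^-_{R_0}(t+1)$ is a function of $\sigma_{R_1}(t)$. This function preserves uniformity, because $F_{t+1}$ is a bijection, so it does not increase the deficit.

Next, each bit flips with probability $p(1-q)\in[\nu/2,1-\nu/2]$. Equivalently, it is replaced by a fair coin with probability $\nu$, and otherwise flipped with a suitable probability. Let $X=\sigma^-_{R_0}(t+1)$, and let $S$ be the set of bits that are not replaced. By convexity, the new deficit is at most $\E\Delta(X_S)$. The chain rule gives
\begin{equation*}
\E\Delta(X_S)\le\E\sum_{i\in S}[1-H(X_i|X_{<i})]=(1-\nu)\Delta(X),
\end{equation*}
where $X_{<i}$ contains all earlier bits of $R_0$ in a fixed order. Iterating $n$ times proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Apply the estimator of Lemma~\ref{lem:uniform} with $\tau=t+n$, $R_0=\cN_n(j)$, and $W=v_{2n}$. If it succeeds, Eq.~\eqref{eq:back} recovers $\sigma_j(t)$ from the record. Its success depends only on $\sigma(t+n)$ on $\cN_{3n}(j)$ and on the later noise, which is independent of that state. By Lemma~\ref{lem:mix} and Pinsker's inequality, this part of the state is within total variation distance $\sqrt{v_{4n}}\,e^{-\nu n/2}$ of uniform. The error probability is thus at most
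\begin{equation*}
e^{4\ln^2(2v_{2n})-\gamma n}+\sqrt{v_{4n}}\,e^{-\nu n/2}\le\delta_n.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $n=\lfloor(T-t)/2\rfloor$. For $n\ge1$, Fano's inequality and $h(x)\le2\sqrt x$ give $H(\sigma_j(t)|M)\le2\sqrt{\delta_n}$. Let $n_*$ be the least positive integer such that $8\ln^2(2v_{4n})\le gn$ for all $n\ge n_*$. Then $n_*=\mathcal O(g^{-1}\ln^2(2/g))$, and $\delta_n\le2e^{-gn/2}$ for $n\ge n_*$. For smaller $n$ we bound the entropy by one. Each $n$ arises from at most two values of $t$, so
\begin{equation*}
\sum_tH(\sigma_j(t)|M)\le2n_*+4\sqrt2\sum_{n\ge1}e^{-gn/4}\le2n_*+\frac{23}g.
\end{equation*}
Lemma~\ref{lem:wall} now gives Eq.~\eqref{eq:area}.
\end{proof}

The dependence on $p$ is optimal up to the logarithms. To see this, take a long ring of bits that equal one with probability $q_0\notin\{0,1/2,1\}$. Apply one layer of CNOT gates, followed by brickwork layers of swaps. The first layer creates independent pairs, each with MI $i_0=h(2q_0(1-q_0))-h(q_0)>0$, and their members then fly apart. At time $T$, at least $T-1$ pairs straddle each of the two cuts between the halves of the ring. Each pair has escaped measurement with probability $(1-p)^{2T}$. Hence $\overline I\ge2(T-1)(1-p)^{2T}i_0$, which is of order $1/p$ at $T\approx1/p$.

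\subsection{Case study: Rule 30R}

The automaton of Ref.~\cite{pizzi} evolves as
\begin{equation}
s(t+1)=f[s(t)]\oplus s(t-1),
\end{equation}
where $f$ is Rule 30, and its state is $\sigma(t)=(s(t),s(t-1))$. Joining the bits in equal or adjacent cells gives a local reversible dynamics with $\kappa=4$ and $d=1$. Theorem~\ref{thm:area} therefore applies when every bit of $\sigma$ can be measured.

It also applies if only the newest string $s(t)$ can be measured. Lemma~\ref{lem:wall} is unchanged, and for the other two Lemmas we take a double step as the unit of time, with correspondingly larger neighbourhoods. The state $(s(t+2),s(t+1))$ consists precisely of the two strings exposed during the double step, after their flips. Starting from a uniform state, the record is thus again the image of the final state under $\Gamma$, and Eq.~\eqref{eq:back} holds. This is all that Lemma~\ref{lem:uniform} uses. Moreover, a flip of $s_j(t+2)$ is equivalent to a flip of $s_j(t)$ just before the second update. The unconditioned double step is therefore a reversible update, a layer of noise on all bits, and another reversible update, which suffices for Lemma~\ref{lem:mix}.

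In either case, at $q=0.75$ and any $p>0$, the half-chain MI and cEE are bounded uniformly in size and time. Their volume-law coefficients vanish, and the growth with $N$ seen in Ref.~\cite{pizzi} must eventually stop.

\section{Measurement-induced transition at $q=1/2$}
\label{sec:mipt}

At $q=1/2$ we have $\gamma=0$, and the argument above gives no bound. We now show that its conclusion fails as well.

\subsection{Protocol and phases}

Consider a ring with $N$ even. At time $t$, each pair $(j,j+1)$ with $j\equiv t\pmod2$ undergoes an independent, uniformly random permutation of its four states, as in Refs.~\cite{lyons,bertini}. The initial bits equal one with probability $q_0\in(0,1)$, and we write $h_0=h(q_0)$. The part $A$ is an arc of $\lfloor xN\rfloor$ bits, with $0<x<1$ fixed.

\begin{theorem}[Classical MIPT]\label{thm:mipt}
(a) Let $q=1/2$. For every $\eta>0$ there are $p_*,c,C>0$ such that, for $p\le p_*$, large $N$, and $CN\le T\le2^{cN}$,
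\begin{equation}
\Big|\frac{\overline I}N-\min\{x,\,1-x,\,h_0,\,1-h_0\}\Big|\le\eta.
\label{eq:page}
\end{equation}
(b) For any $q$, any $p>1/4$, and all $N$ and $T$, we have $\overline I\le\overline{S_e}\le12/(4p-1)$.
\end{theorem}

For $q_0\neq1/2$ and small $\eta$, part (a) is a volume law for the MI, and by Lemma~\ref{lem:wall} for the cEE. At $T=N^2$, for example, both are extensive at small $p$ and bounded at large $p$. An upper limit on $T$ is unavoidable. At $q=1/2$, once all bits happen to be measured in the same step, $P_M$ is uniform and remains so.

Both parts use the fact that the 24 permutations of two bits are exactly the invertible affine maps over $\mathbb F_2$. Up to a constant, a random gate or its inverse sends a given nonzero parity of the pair to each of the three nonzero parities with equal probability.

\begin{proof}[Proof of (b)]
We express $\sigma_j(t)$ at each later time as a parity of the current bits plus a known function of the record. A gate that meets this parity leaves it with $4/3$ bits of that pair on average. A measured bit drops out of the parity, since its value is in the record. The mean number of bits involved at time $T$ is thus at most $[4(1-p)/3]^{T-t}$. If none is left, $M$ determines $\sigma_j(t)$, so this number also bounds the averaged $H(\sigma_j(t)|M)$. Summing over $t$ and using Lemma~\ref{lem:wall} with $|\partial|\le4$ gives the claim.
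\end{proof}

\subsection{From the mutual information to a droplet model}

We turn to part (a). Fix the gates and the measurement locations, and let $m$ now denote the string of the $k$ outcomes. At $q=1/2$, a measurement moves a bit to the record and puts a fresh fair coin in its place. The map from $\sigma(0)$ and the coins to $(\sigma(T),m)$ is a bijection, so $H(\sigma(T),m)=h_0N+k$. Define $\Delta_V=\Delta(\sigma_V(T),m)$ for $V\subseteq\Lambda$. Then
\begin{gather}
I(A;B\,|\,m)=(1-h_0)N+\Delta_\emptyset-\Delta_A-\Delta_B,\label{eq:MIdef}\\
\Delta_V\ge(|V|-h_0N)_+,\label{eq:lower}
\end{gather}
where $r_+=\max(r,0)$. We will show that Eq.~\eqref{eq:lower} is nearly tight on average for $V=\emptyset,A,B$.

Fix a small $\xi>0$. Let $\mathcal T$ be the event that the initial configuration has probability at most $2^{-(h_0-\xi)N}$. By the law of large numbers, $\Pr(\mathcal T)\to1$. Introduce the second moment
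\begin{equation}
\Phi_t(V)=\E\Big[2^{|V|+k}\sum_{\sigma_V,m}\Pr(\sigma_V(t),m,\mathcal T)^2\Big],
\end{equation}
where $m$ holds the $k$ outcomes up to time $t$, and $\E$ averages over gates and locations. We split $\Delta_V$ by convexity according to whether $\mathcal T$ occurs. On $\mathcal T$, we bound the Shannon entropy from below by the R\'enyi-2 entropy. On its complement, the deficit is at most that of the initial state, hence at most $N$. Jensen's inequality then gives
\begin{equation}
\E\Delta_V\le\log_2\Phi_T(V)+o(N),
\label{eq:jensen}
\end{equation}
uniformly in $T$ and $p$. At time zero,
\begin{equation}
\Phi_0(V)\le a^{|V|},\qquad\Phi_0(\Lambda)\le2^{(1-h_0+\xi)N},
\label{eq:init}
\end{equation}
with $a=2[q_0^2+(1-q_0)^2]<2$.

By Parseval's identity, $\Phi_t(V)$ is the averaged sum of the squared Fourier coefficients of all parities of $(\sigma_V,m)$. It therefore increases with $V$, and it can be evolved backwards as in the two-replica calculations of Refs.~\cite{lyons,bertini}:
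\begin{itemize}
\item A measurement of $j$ replaces $V$ by $V\cup\{j\}$, because the old bit enters the record and parities containing the fresh coin have zero mean.
\item A gate with both or neither of its bits in $V$ has no effect.
\item A gate with exactly one bit in $V$ contributes one of the three nonzero parities of its inputs, chosen uniformly. This amounts to including both inputs in $V$ with probability $1/3$, and neither with probability $2/3$.
\end{itemize}
These rules define a Markov chain $V_s$, with $\Phi_T(V_0)=\E\Phi_0(V_T)$.

After each gate layer, $V_s$ is a union of gate pairs, which we call occupied cells. For an arc $V$ we add at most two bits, so that $V_0\supseteq V$ is a union of the pairs of layer $T+1$. For $V=\emptyset$ we take $V_0=\emptyset$. Each new cell overlaps two old ones, its parents. Independently of the other new cells, it is occupied with probability $1$, $\alpha$, or $\beta$ if it has two, one, or no occupied parents, where
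\begin{equation}
\alpha=\frac{1+2p}3,\qquad\beta=p^2+\frac{2p(1-p)}3\le p.
\end{equation}
This is a Domany--Kinzel automaton~\cite{dk}. At small $p$, occupied regions tend to shrink and new ones are rarely created.

\subsection{Stability of the droplet model}

\begin{lemma}\label{lem:drop}
For $1<z<2$ and every sufficiently small $\epsilon>0$, there are $\theta<1$ and $p_*>0$ with the following property. If $p\le p_*$ and $V_0$ is empty or a proper arc, then for all $s$
\begin{equation}
\E\big[z^{|V_s|};\,V_s\neq\Lambda\big]\le e^{\epsilon N}\big(1+\theta^sz^{|V_0|}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=z^2$, and write $\ell(J)$ for the number of cells of a proper arc $J$. Call a maximal proper arc of occupied cells a \emph{droplet}. A droplet $D$ has $\ell(D)+1$ children, which it shares with no other droplet. The inner ones are occupied, and the two outer ones are each occupied with probability $\alpha$. The occupied children form a contiguous, possibly empty, \emph{image} $K$, and
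\begin{gather}
\sum_K\Pr(D\to K)\,y^{\ell(K)}\le\zeta\,y^{\ell(D)},\nonumber\\
\zeta=(1-\alpha+\alpha y)^2/y.
\label{eq:zeta}
\end{gather}
At $p=0$ we have $\zeta=(2+y)^2/(9y)<1$, since $1<y<4$. An occupied cell with no occupied parent is a \emph{seed}. The state $\Lambda$ is absorbing, so every droplet at time $s+1$ is tiled by seeds and by nonempty images of droplets at time $s$. We mark the initial droplet, and any droplet that contains a nonempty image of a marked one. At most one droplet is marked at any time.

We now define weights on proper arcs. Let $G_0=0$, and let $G_0^*$ be the indicator of the initial droplet, or zero if there is none. Set
\begin{align}
Q_s(K)&=\beta\,\delta_{\ell(K),1}+\sum_DG_s(D)\Pr(D\to K),\nonumber\\
Q_s^*(K)&=\sum_DG_s^*(D)\Pr(D\to K).
\end{align}
Let $G_{s+1}(J)$ be the sum of $\prod_iQ_s(K_i)$ over all tilings of $J$ by arcs $K_i$. Let $G^*_{s+1}(J)$ be the analogous sum with one distinguished tile, which is weighted by $Q_s^*$ instead.

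We claim that distinct arcs $J_1,\dots,J_r$ are all unmarked droplets at time $s$ with probability at most $\prod_iG_s(J_i)$. If in addition $J_0$ is required to be the marked droplet, the bound is multiplied by $G_s^*(J_0)$. This is clear for $s=0$. For the induction step we may assume that the arcs are disjoint. Take a union bound over their tilings, over which tiles are seeds, and over the droplets that produce the other tiles. These droplets are distinct, so the induction hypothesis bounds the probability that they are present. Given the configuration at time $s$, the required transitions involve disjoint sets of cells and are independent. They contribute $\Pr(D\to K)$ per image and at most $\beta$ per seed, which proves the claim.

The weights $G_s$ and $Q_s$ depend only on the length. Define
\begin{equation}
\hat G_s=\sum_\ell G_s(\ell)y^\ell,\qquad\hat G^*_s=\sum_JG_s^*(J)y^{\ell(J)},
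\end{equation}
and define $\hat Q_s$ like $\hat G_s$. Equation~\eqref{eq:zeta} gives $\hat Q_s\le4\beta+\zeta\hat G_s$. Summing over sequences of tiles gives, for $\hat Q_s<1$,
\begin{equation}
\hat G_{s+1}\le\frac{\hat Q_s}{1-\hat Q_s},\qquad
\hat G^*_{s+1}\le\frac{\zeta\,\hat G^*_s}{(1-\hat Q_s)^2}.
\end{equation}
Fix $\zeta_0$ between $(2+y)^2/(9y)$ and $1$. Take $\epsilon\le1/2$ so small that $\theta=\zeta_0/(1-\epsilon)^2<1$. Take $p_*$ so small that $\zeta\le\zeta_0$ and $4\beta+\zeta_0\epsilon/(1-\epsilon)\le\epsilon$ for $p\le p_*$. By induction,
\begin{equation*}
\hat Q_s\le\epsilon,\qquad\hat G_s\le\frac{\epsilon}{1-\epsilon}\le2\epsilon,\qquad\hat G_s^*\le\theta^sz^{|V_0|}.
\end{equation*}
A configuration other than $\Lambda$ is specified by its droplets, and each length has $N/2$ positions. The claim therefore yields
\begin{align*}
\E\big[z^{|V_s|};V_s\neq\Lambda\big]&\le(1+\hat G_s^*)\prod_J\big[1+G_s(J)y^{\ell(J)}\big]\\
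&\le(1+\hat G_s^*)\,e^{N\hat G_s/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mipt}(a)]
Choose $z\in(1,2)$ with $z\ge\max(a,2^{1-\xi})$. Apply Lemma~\ref{lem:drop} with $e^\epsilon\le2^\xi$, reducing $p_*$ so that $1+p_*\le2^\xi$.

We first bound the probability of absorption. A measurement layer multiplies the expectation of $z^{|V|}$ by at most $(1+p)^N$. A gate does not increase it, because $(2+z^2)/3\le z$. Summing over the time at which $\Lambda$ is first reached, Markov's inequality gives
\begin{align}
\Pr(V_T=\Lambda)&\le\frac{(1+p)^N}{z^N}\sum_{s<T}\E\big[z^{|V_s|};V_s\neq\Lambda\big]\nonumber\\
&\le2^{-(1-3\xi)N}\Big(T+\frac{2^{|V_0|}}{1-\theta}\Big).
\end{align}
Now choose $C$ with $\theta^C\le1/2$, and let $CN\le T\le2^{\xi N}$. We use the first bound of Eq.~\eqref{eq:init} when $V_T\neq\Lambda$ and the second when $V_T=\Lambda$. This gives
\begin{equation}
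\Phi_T(V)\le2^{\xi N+1}+2^{(4\xi-h_0)N}\Big(2^{\xi N}+\frac{2^{|V|+2}}{1-\theta}\Big).
\end{equation}
By Eqs.~\eqref{eq:lower} and \eqref{eq:jensen}, for $V=\emptyset,A,B$,
\begin{equation}
0\le\E\Delta_V-(|V|-h_0N)_+\le5\xi N+o(N).
\end{equation}
Inserting this in Eq.~\eqref{eq:MIdef}, we find that $\overline I/N$ lies within $10\xi+o(1)$ of
\begin{equation*}
1-h_0-(x-h_0)_+-(1-x-h_0)_+,
\end{equation*}
which equals $\min\{x,1-x,h_0,1-h_0\}$. Taking $c=\xi=\eta/11$ completes the proof.
\end{proof}

\section{Monitored information in practice}
\label{sec:practice}

The procedures of Ref.~\cite{pizzi} for obtaining the cEE need exponential memory or exponentially many runs. For a finite-range chain with fixed $p>0$ and $q\neq1/2$, Theorem~\ref{thm:dec} removes this cost. Given the record, one can construct a matrix product state with average fidelity at least $1-\epsilon$ to $\sqrt{P_M}$, in a number of arithmetic operations polynomial in $N/\epsilon$ and independent of $T$.

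To do so, choose $n=\mathcal O(\ln(N/\epsilon))$ with $N\delta_n\le\epsilon$, and estimate every bit of $\sigma(T-2n)$. Each estimate requires iterating Eq.~\eqref{eq:u} on $\mathcal O(n)$ bits, at a cost $2^{\mathcal O(n)}$. Let $\tilde P$ be $P_M$ conditioned on all the estimates being right. This event is determined by $\sigma(T)$ and $M$. The squared overlap of $\sqrt{\tilde P}$ and $\sqrt{P_M}$ thus equals its conditional probability, which is at least $1-\epsilon$ on average. If that probability is zero, we output any product state.

By the Markov property, $\tilde P$ is generated from the estimated configuration by the last $2n$ steps and their record. If $T<2n$, we simply start from the initial distribution. Each entry of $\tilde P$ is proportional to a sum over trajectories of local factors as in Eq.~\eqref{eq:factors}. At most one term is nonzero, so $\sqrt{\tilde P}$ is obtained by taking the square root of each factor. The result is a tensor network of height $\mathcal O(n)$, that is, a matrix product state of bond dimension $2^{\mathcal O(n)}$. Its EE can be computed by standard methods~\cite{schollwock}. By Fannes' inequality~\cite{nielsen}, it approximates the cEE with a mean error $\mathcal O(\sqrt\epsilon\,[N+\ln(1/\epsilon)])$.

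\section{Discussion and conclusion}
\label{sec:disc}

We have determined for which faulty apparatus the classical MIPT proposed in Ref.~\cite{pizzi} can occur. For $q\neq1/2$, the record fixes all but the recent past, and the MI and cEE obey an area law for any local reversible dynamics. For $q=1/2$, random two-bit gates support both a volume-law and an area-law phase. The classical transition thus exists, but only when the apparatus restores as much entropy as it can extract. In the volume-law phase the MI density depends on the initial bias, through Eq.~\eqref{eq:page}, for exponentially long times.

The results of Ref.~\cite{pizzi} on unmonitored dynamics are not affected. Our bounds are also compatible with its monitored data, since the constant in Eq.~\eqref{eq:area} is large and grows as $p\to0$ or $q\to1/2$. Small systems can then look extensive before they saturate.

Several questions remain. We have not shown that the two phases at $q=1/2$ are separated by a single critical rate, although the droplet model suggests a connection to the directed-percolation transitions of Refs.~\cite{lyons,iaconis}. Whether Rule 30R itself has a volume-law phase at $q=1/2$ is open. Finally, our reconstruction relies on the flips preserving the uniform distribution. It would be interesting to extend it to biased resetting, and to Hamiltonian systems, where the Liouville measure is the natural candidate for the same role.

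\end{document}
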